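# An Exact Supersolid Order Parameter from Vortex Trajectory Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlations between vortex trajectories have been proposed, on numerical evidence, as a single measure of the two orders in a supersolid. We construct a trajectory correlation function for which this property can be proved. It uses the launch velocities of optically imprinted vortices of both charges in a superflow of both signs. For interacting bosons at any temperature, its Bragg weight $\Omega$ obeys $f_s^2|b|^2/(1-|b|^2)\le\Omega\le f_s(1-f_s)$, where $b$ is a Bragg amplitude of the density and $f_s$ is the superfluid fraction along the Bragg vector. Hence $\Omega$ is zero in fluids and insulating crystals and positive in supersolids. For square and triangular supersolids in two-dimensional extended Gross-Pitaevskii theory, $\Omega=f_s(1-f_s)$ exactly. The same data give the density profile and the superfluid fraction tensor without post-selection, and phenomenological damping cancels from the signal. Within the thin-core approximation, the method extends to trajectories of any length.

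---

A supersolid is a crystal that supports superflow [1–3]. Its crystalline order appears as Bragg peaks in the density, and its superfluidity as a stiffness against twists of the phase. Measured separately, these do not establish that both orders occupy the same place. A sample divided into solid and superfluid regions shows both, an ambiguity familiar from $^4$He [3].

Dipolar gases now realize two-dimensional supersolids [4] that host quantized vortices [5]. Superfluid fractions have been obtained from Josephson oscillations [6] and, in imposed lattices, from sound speeds and density profiles [7]. The density determines the superfluid fraction in mean-field theory [8–10], but in general it gives only an upper bound [2,8], which stays positive in an insulator. Recent calculations address vortex transport [11] and local counterflow [12] in rotating supersolids.

Das and Scarola [13] proposed vortex trajectories as a probe of both orders at once. They correlated the indicator function of the points visited by vortices, and simulations of nine vortex dipoles showed secondary peaks in a supersolid but not in a superfluid. Their correlator depends on where the vortices are launched, and it saturates to a constant if they are launched everywhere. Their map of the lattice uses post-selection and prior knowledge of the structure. The signal also requires weak dissipation, and it has not been related to the superfluid fraction.

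We show that correlating the *velocities* along the trajectories removes these limitations. The part of a vortex's launch velocity that reverses with an applied superflow is exactly the local flow velocity. That velocity vanishes in an insulator and is uniform in a fluid, while mass conservation forces it to oscillate in a supersolid. We turn this observation into two-sided bounds for the full many-body problem. All results are analytic.

*Model—* We consider $N$ bosons of mass $m$, confined along $z$, with periodic boundary conditions in the plane $\mathbf R=(x,y)$. In the frame of the crystal,

$$
H[\mathbf A]=\sum_i\frac{|\mathbf p_i+m\mathbf A(\mathbf R_i)|^2}{2m}+W(\mathbf r_1,\dots,\mathbf r_N). \tag{1}
$$

The real function $W$ is smooth and bounded below. It contains the interactions, regularized at short distance, the axial trap, and a weak periodic potential that fixes the position of the crystal. As usual for a broken symmetry, this potential is removed after the thermodynamic limit.

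A constant in-plane field $\mathbf A=\sigma v\mathbf e$, with $|\mathbf e|=1$ and $\sigma=\pm1$, is a phase twist. It imposes a superflow relative to the crystal, as when the pinning potential is moved around a wide ring.

The gas is in equilibrium at temperature $T\ge0$. Let $\rho(\mathbf R)>0$ and $\mathbf j(\mathbf R)$ be its column density and in-plane column current for $\sigma=+1$. By time reversal they are $\rho$ and $-\mathbf j$ for $\sigma=-1$. An overbar denotes an area average, and $\langle h\rangle=N^{-1}\int\rho h\,d^2R$. The superfluid fraction tensor $F$ and the Bragg amplitudes are

$$
F\mathbf e=\lim_{v\to0}\frac1{Nv}\int\mathbf j\,d^2R,\qquad b_{\mathbf G}=\langle e^{-i\mathbf G\cdot\mathbf R}\rangle . \tag{2}
$$

We also use Saslow's tensor [8], which depends only on the density:

$$
\mathbf c\cdot F_0\mathbf c=\min_\varphi\,\langle|\mathbf c+\nabla\varphi|^2\rangle . \tag{3}
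$$

Here $\mathbf c$ is a constant vector and $\varphi$ is periodic, so $0<F_0\le1$.

For comparison with Ref. [13], we also treat the extended Gross-Pitaevskii equation (EGPE) with damping $\Lambda$,

$$
i\hbar\,\partial_t\psi=(1-i\Lambda)\mathcal H\psi,\qquad
\mathcal H=\frac{(-i\hbar\nabla+m\mathbf A)^2}{2m}+V_{\rm ext}+g|\psi|^2+\gamma|\psi|^3+V_{\rm dd}*|\psi|^2 . \tag{4}
$$

As in that work, the initial state is prepared without damping.

Vortices are imprinted by a sudden Raman pulse with a Laguerre-Gaussian profile [14]. The pulse transfers atoms to an empty internal state with a smooth amplitude $\chi(\mathbf R)$. The one-body density matrix of the transferred atoms is then exactly

$$
\chi(\mathbf R)\,n_1(\mathbf r,\mathbf r')\,\chi^*(\mathbf R'), \tag{5}
$$

where $n_1$ is that of the original gas. In the EGPE, the imprint is $\psi\to\chi\psi$.

We require only that $\chi$ have a simple zero of winding $+1$ at the launch point $\mathbf R_0$. It may have other zeros, as for a vortex dipole. The pulses $\chi$ and $\chi^*$ create charges $l=+1$ and $l=-1$.

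The trajectory $\mathbf X_{l\sigma}(t)$ follows the minimum, initially at $\mathbf R_0$, of the mean column density $n(\mathbf R,t)$ of the imprinted atoms. For a two-dimensional condensate this minimum is the phase singularity. We assume that $n$ is twice continuously differentiable.

*Vortex motion after imprinting—* We combine the launch velocities from four runs:

$$
\mathbf u(\mathbf R_0)=\frac1{4v}\sum_{l,\sigma}\sigma\,\dot{\mathbf X}_{l\sigma}(0),\qquad
\mathbf w(\mathbf R_0)=\frac14\sum_{l,\sigma}l\,\dot{\mathbf X}_{l\sigma}(0). \tag{6}
$$

**Theorem 1.** For any interaction, temperature and pulse shape, and for any $\Lambda$ in the EGPE,

$$
\mathbf u=\frac{\mathbf j}{\rho v}. \tag{7}
$$

If the pulse is axially symmetric near $\mathbf R_0$, then also

$$
\mathbf w=-\frac{\hbar}{2m}\,\hat{\mathbf z}\times\nabla\ln\rho . \tag{8}
$$

For the zero of a single wave function, these are the two terms of the known vortex velocity formula [15,16]. The proof below needs no condensate.

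*Proof.* By Eq. (5), the density and current just after the pulse are

$$
n=|\chi|^2\rho,\qquad
\mathbf J_{l\sigma}=\sigma|\chi|^2\mathbf j+l\,\frac\hbar m\,\rho\,{\rm Im}(\chi^*\nabla\chi).
$$

Both $|\chi|^2$ and its gradient vanish at $\mathbf R_0$. Its Hessian $M$ there is positive definite, because the zero is simple. The Hessian of $n$ is therefore $\rho M$ in all four runs. Applying the implicit function theorem to $\nabla n(\mathbf X(t),t)=0$ gives

$$
\dot{\mathbf X}(0)=-(\rho M)^{-1}\nabla\partial_tn .
$$

The continuity equation is $\partial_tn=-\nabla\cdot\mathbf J+\Gamma$. For Hamiltonian evolution $\Gamma=0$, whatever the position-dependent interactions within or between the internal states. For Eq. (4),

$$
\Gamma=-\frac{2\Lambda}{\hbar}\int dz\,{\rm Re}(\psi^*\mathcal H\psi).
$$

Complex conjugation maps the run $(l,\sigma)$ to $(-l,-\sigma)$ and leaves $\Gamma$ unchanged. Thus $\Gamma$ cancels from both sums in Eq. (6). Local atom losses cancel for the same reason.

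Only the first term of $\mathbf J$ survives in $\mathbf u$. At $\mathbf R_0$ we have $\nabla[\nabla\cdot(|\chi|^2\mathbf j)]=M\mathbf j$, which proves Eq. (7).

Only the second term survives in $\mathbf w$. With $\mathbf s=\mathbf R-\mathbf R_0$, an axially symmetric pulse has the form $\chi=(s_x+is_y)\,\kappa(s^2)$. Then $M=2|\kappa(0)|^2\,\mathbb 1$ and ${\rm Im}(\chi^*\nabla\chi)=|\kappa(0)|^2\,\hat{\mathbf z}\times\mathbf s+O(s^3)$. Since $\nabla\cdot(\rho\,\hat{\mathbf z}\times\mathbf s)=-\mathbf s\cdot(\hat{\mathbf z}\times\nabla\rho)$, Eq. (8) follows. ∎

Integrating Eq. (8) gives the whole profile $\rho/\bar\rho$, and with it the lattice and its basis. Launch points can be chosen uniformly, and no trajectory is discarded.

*Correlation of vortex trajectories—* We now define the correlation function

$$
D(\mathbf r)=\frac1{2\bar\rho^{\,2}}\;\overline{\rho(\mathbf R)\,\rho(\mathbf R+\mathbf r)\,\big|\mathbf u(\mathbf R+\mathbf r)-\mathbf u(\mathbf R)\big|^2}, \tag{9}
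$$

where $\mathbf r$ is an in-plane separation. By Theorem 1, trajectories alone determine $D$. It contains only velocity differences, so it is Galilean invariant.

The function $D$ is nonnegative and lattice periodic, and $D(0)=0$. Write $D=\sum_{\mathbf G}D_{\mathbf G}e^{i\mathbf G\cdot\mathbf r}$. Averaging Eq. (9) over $\mathbf r$ shows that $D_{\mathbf 0}$ is the variance of $\mathbf u$. Our order parameter is the total Bragg weight,

$$
\Omega\equiv-\sum_{\mathbf G\ne0}D_{\mathbf G}=D_{\mathbf 0}=\langle|\mathbf u|^2\rangle-|\langle\mathbf u\rangle|^2 . \tag{10}
$$

If $\Omega>0$, then $D$ oscillates between zero and a value of at least $\Omega$ at arbitrarily large separations.

**Theorem 2.** For the Hamiltonian (1), at any $N$ and $T$ and in the limit $v\to0$, we have $\langle\mathbf u\rangle=F\mathbf e$ and

$$
(F\mathbf e)\cdot(F_0^{-1}-1)F\mathbf e\;\le\;\Omega\;\le\;\mathbf e\cdot F\mathbf e-|F\mathbf e|^2 . \tag{11}
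$$

Moreover, for every reciprocal lattice vector $\mathbf G\neq0$,

$$
\Omega\ge(\hat{\mathbf G}\cdot F\mathbf e)^2\,\frac{|b_{\mathbf G}|^2}{1-|b_{\mathbf G}|^2}. \tag{12}
$$

Choose the flow along a Bragg vector, $\mathbf e=\hat{\mathbf G}$, and write $f_s=\mathbf e\cdot F\mathbf e$. Since $|F\mathbf e|\ge f_s$, the theorem gives our central result,

$$
\boxed{\;f_s^2\,\frac{|b_{\mathbf G}|^2}{1-|b_{\mathbf G}|^2}\;\le\;\Omega\;\le\;f_s(1-f_s)\;} \tag{13}
$$

Neither $N$ nor the pinning strength appears explicitly, so the bounds survive the thermodynamic limit and the removal of the pinning. They separate the phases as follows.

- In a **fluid**, normal or superfluid, translation invariance makes $\mathbf u$ constant. Thus $\Omega=0$, even when thermal excitations give $0<f_s<1$.
- In an **insulating crystal**, $F=0$. The upper bound gives $\Omega=0$, even if the density is positive everywhere.
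- In a **supersolid**, $f_s>0$ and $b_{\mathbf G}\ne0$. The lower bound gives $\Omega>0$.

For a crystal whose Bragg vectors span the plane, the flow direction need not be aligned with the lattice. Summing Eqs. (11) and (12) over $\mathbf e=\hat{\mathbf x},\hat{\mathbf y}$ shows that $\Omega_x+\Omega_y>0$ if and only if $F\ne0$.

*Proof.* The identity $\langle\mathbf u\rangle=F\mathbf e$ follows from Eqs. (2) and (7).

For the upper bound, allow $\mathbf A$ to be any smooth periodic field. The free energy satisfies $\delta\mathcal F=m\int\mathbf j\cdot\delta\mathbf A$, and the current vanishes at $\mathbf A=0$. To leading order,

$$
\mathbf j=K\mathbf A,\qquad \mathcal F[\mathbf A]-\mathcal F[0]=\frac m2\int\mathbf A\cdot K\mathbf A,
$$

with a symmetric response operator $K$. Related local responses have been studied with path integrals [17]. We need two properties of $K$:

$$
0\le\int\mathbf A\cdot K\mathbf A\le\int\rho\,|\mathbf A|^2 . \tag{14}
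$$

The left inequality is Simon's diamagnetic inequality for spinless bosons, $\mathcal F[\mathbf A]\ge\mathcal F[0]$ [18]. It holds because $\mathbf A$ only multiplies the positive weights of the bosonic path integral by phases.

The right inequality follows from second-order perturbation theory. Let $\hat I=\sum_i(\mathbf A\cdot\mathbf p_i+\mathbf p_i\cdot\mathbf A)/2m$, and let $E_k$ and $\pi_k$ be the levels and Gibbs weights of $H[0]$. Then

$$
\int\mathbf A\cdot K\mathbf A=\int\rho|\mathbf A|^2-m\sum_{k,k'}\frac{\pi_k-\pi_{k'}}{E_{k'}-E_k}\,|\hat I_{kk'}|^2 .
$$

The ratio is read as $\pi_k/k_BT$ for degenerate levels, and every term in the sum is nonnegative. At $T=0$ the ground state is nondegenerate and only transitions from it contribute.

Now $\rho\mathbf u=K\mathbf e$. The Cauchy-Schwarz inequality for the nonnegative form $K$, followed by Eq. (14), gives

$$
\int\rho|\mathbf u|^2=\int\mathbf u\cdot K\mathbf e
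\le\Big(\int\mathbf u\cdot K\mathbf u\Big)^{1/2}\Big(\int\mathbf e\cdot K\mathbf e\Big)^{1/2}
\le\Big(\int\rho|\mathbf u|^2\Big)^{1/2}\big(N\,\mathbf e\cdot F\mathbf e\big)^{1/2}.
$$

Hence $\langle|\mathbf u|^2\rangle\le\mathbf e\cdot F\mathbf e$. Subtracting $|F\mathbf e|^2$ proves the upper bound.

For the lower bounds, stationarity gives $\nabla\cdot\mathbf j=0$. For every periodic $\varphi$, therefore,

$$
\langle\mathbf u\cdot\nabla\varphi\rangle=0 . \tag{15}
$$

For any constant $\mathbf c$ it follows that

$$
0\le\langle|\mathbf u-\mathbf c-\nabla\varphi|^2\rangle=\langle|\mathbf u|^2\rangle-2\,\mathbf c\cdot F\mathbf e+\langle|\mathbf c+\nabla\varphi|^2\rangle .
$$

Minimize over $\varphi$ using Eq. (3), and set $\mathbf c=F_0^{-1}F\mathbf e$. This gives $\langle|\mathbf u|^2\rangle\ge(F\mathbf e)\cdot F_0^{-1}F\mathbf e$, which is the lower bound in Eq. (11).

Finally, take $\varphi=e^{-i\mathbf G\cdot\mathbf R}$ in Eq. (15). With $u_G=\hat{\mathbf G}\cdot\mathbf u$ we obtain

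$$
\big\langle(u_G-\langle u_G\rangle)(e^{-i\mathbf G\cdot\mathbf R}-b_{\mathbf G})\big\rangle=-(\hat{\mathbf G}\cdot F\mathbf e)\,b_{\mathbf G}.
$$

The first factor has mean square at most $\Omega$, and the second has mean square $1-|b_{\mathbf G}|^2$. The Cauchy-Schwarz inequality proves Eq. (12). ∎

As a check, the two sides of Eq. (11) together imply Saslow's bound $F\le F_0$. The lower bounds use only Eq. (15). They therefore hold in any stationary state at finite $v$, with $\langle\mathbf u\rangle$ in place of $F\mathbf e$.

*Correlations in a condensate—* In the EGPE, the energy cost of $\mathbf A$ to second order is $\frac m2\min_\varphi\int|\psi|^2|\mathbf A+\nabla\varphi|^2d^3r$, where $\psi$ is the ground state [8–10]. This form obeys Eq. (14), so Theorem 2 also holds for the three-dimensional model of Ref. [13]. When the axial profile is frozen, the bounds close.

**Theorem 3.** For a nodeless stationary solution of the two-dimensional EGPE with $\mathbf A=v\mathbf e$ and periodic phase, at any $v\neq0$,

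$$
\langle\mathbf u\rangle=F_0\mathbf e,\qquad \Omega=\mathbf e\cdot F_0\mathbf e-|F_0\mathbf e|^2, \tag{16}
$$

where $F_0$ is evaluated on the density of that solution. In particular, as $v\to0$, square and triangular supersolids have

$$
\Omega=f_s(1-f_s). \tag{17}
$$

*Proof.* Here $\mathbf u=\mathbf e+\nabla\varphi$, with $\varphi=\hbar\arg\psi/mv$. Equation (15) is the Euler-Lagrange condition of the convex problem (3). Thus $\varphi$ is its minimizer, and $\langle|\mathbf u|^2\rangle=\mathbf e\cdot F_0\mathbf e$.

If $\varphi_{\mathbf c}$ is the minimizer for $\mathbf c$, polarization and Eq. (15) give

$$
\mathbf c\cdot F_0\mathbf e=\langle(\mathbf c+\nabla\varphi_{\mathbf c})\cdot\mathbf u\rangle=\mathbf c\cdot\langle\mathbf u\rangle .
$$

This proves Eq. (16) and shows that $F=F_0$ as $v\to0$. Threefold or fourfold symmetry makes $F$ a multiple of the identity. ∎

The relation between the first and second moments used here is the familiar energy-momentum identity of potential flow, known for supersolids [10] and porous media [19]. Theorem 2 replaces it beyond mean-field theory. Equation (17) shows that the upper bound is attained, and stripes attain the lower bound in Eq. (11) at any temperature (Supplemental Material).

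For illustration, Ref. [10] reports $f_s=0.63$ just above the melting point of a soft-core crystal and $f_s=0.02$ deep inside the crystal phase. Equation (17) then gives $\Omega\approx0.23$ and $0.02$.

Measuring $\Omega$ requires (i) a stationary superflow relative to the crystal, (ii) a crystal position that is reproducible between runs, and (iii) resolution of the initial slope of a trajectory.

Condition (iii) is the demanding one. For $^{164}$Dy, $\hbar/m\approx0.39\ \mu{\rm m}^2/{\rm ms}$, so a core of radius $0.5\ \mu$m rearranges in roughly $0.6$ ms. A flow of $0.1\ \mu$m/ms displaces it by about $60$ nm in that time, which calls for averaged centroids or magnified images. We next relax this condition for thin cores.

*Vortex motion at long times—* When the core radius $\xi$ is much smaller than the lattice spacing $d$, an isolated vortex is commonly described by

$$
\rho(\mathbf X)\,\dot{\mathbf X}=\sigma\,\mathbf j(\mathbf X)-l\,\hat{\mathbf z}\times\nabla U(\mathbf X), \tag{18}
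$$

with a periodic self-energy $U\simeq(\hbar/2m)\,\rho\ln(d/\xi)$ [20]. This law neglects sound emission, damping and deformation of the lattice. We assume it in this section only, and we allow any smooth periodic $U$. As above, $F\mathbf e$ stands for $\langle\mathbf u\rangle$ at finite $v$.

**Theorem 4.** Suppose Eq. (18) holds, and weight the launch points by $\rho$. Then, for every $U$:

(a) The ensemble keeps the weight $\rho$ at all times. The combination $\mathbf u$ in Eq. (6), formed from trajectories passing through $\mathbf R$ at any time, equals $\mathbf j/\rho v$. Thus $D$ can be accumulated along entire trajectories.

(b) The mean displacement after any time $t$ is $\sigma vt\,F\mathbf e$.

(c) The drift $\mathbf V=\lim_{t\to\infty}[\mathbf X(t)-\mathbf X(0)]/t$ exists for almost every launch. If bounded orbits carry weight $P<1$, then

$$
{\rm Var}\,\mathbf V\ge v^2|F\mathbf e|^2\,\frac P{1-P}. \tag{19}
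$$

If $U$ has a strict local extremum, then $P>0$ for small $v$.

*Proof.* The right side of Eq. (18) is divergence free, so the motion preserves $\rho\,d^2R$. The $U$ term is independent of $\sigma$ and cancels in $\mathbf u$. This proves (a).

The mean velocity is therefore constant in time and equals $N^{-1}\int(\sigma\mathbf j-l\hat{\mathbf z}\times\nabla U)=\sigma vF\mathbf e$. This proves (b).

Birkhoff's theorem on the unit cell shows that $\mathbf V$ exists and has the same mean. Since $\mathbf V=0$ on bounded orbits, Cauchy-Schwarz gives $v^2|F\mathbf e|^2\le(1-P)\langle|\mathbf V|^2\rangle$, which is Eq. (19).

Finally, write $\mathbf j=\hat{\mathbf z}\times\nabla\Psi$ on the plane. Equation (18) conserves $\sigma\Psi-lU$. For small $v$, this function has a bounded component of a sublevel or superlevel set around the extremum of $U$. That open set is trapped, so $P>0$. ∎

In a uniform superfluid, all vortices drift together. In a weakly driven supersolid some are trapped, and the rest move faster by exactly the amount needed to preserve the mean. End points alone then give $F$. Similar divisions into closed and open orbits are known for drift in strong magnetic fields and for Hamiltonian flows on a torus [21].

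*Discussion—* We have shown that a vortex trajectory correlation can serve as a supersolid order parameter in the strict sense. It vanishes when either order is absent and is bounded below by a product of the two. Compared with Ref. [13], the result holds beyond mean-field theory and at nonzero temperature, needs no post-selection, and measures the superfluid fraction tensor. The cost is an imposed flow and time-resolved imaging.

The exact statements concern launch velocities, with the many-body upper bound taken in linear response. Damping cancels from those velocities, although damping that acts long enough to change the state will change $\Omega$. Long trajectories are covered only under Eq. (18), which is not controlled for the wide cores between dysprosium droplets. Extending the analysis to that regime remains open.

## Supplemental Material

### Stripe Correlation Function

Let the state depend only on $x$, be symmetric under $y\to-y$, and be driven along $\hat{\mathbf x}$. Continuity makes the current constant, so $\mathbf u=f_s(\bar\rho/\rho)\,\hat{\mathbf x}$ at any temperature and interaction strength. Then

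$$
\Omega=f_s^2\,(f_0^{-1}-1),\qquad f_0^{-1}=\overline{\bar\rho/\rho},
$$

where $f_0$ is Leggett's bound [2] and equals $\hat{\mathbf x}\cdot F_0\hat{\mathbf x}$. The lower bound in Eq. (11) is therefore attained.

For $\rho=\bar\rho(1+\epsilon\cos Gx)$ we have $f_0=\sqrt{1-\epsilon^2}$, and

$$
\overline{\rho(x'+x)/\rho(x')}=f_0^{-1}+(1-f_0^{-1})\cos Gx ,
$$

where the average is over $x'$. Substituting in Eq. (9) gives

$$
D(x)=\Omega\,(1-\cos Gx).
$$

### Finite Imaging Times

Without damping, time reversal gives $\mathbf X_{l\sigma}(t)=\mathbf X_{-l,-\sigma}(-t)$. Both sums $\sum\sigma\,\mathbf X_{l\sigma}(t)$ and $\sum l\,\mathbf X_{l\sigma}(t)$ are therefore odd in $t$. If the trajectories are three times differentiable, replacing $\dot{\mathbf X}(0)$ in Eq. (6) by $[\mathbf X(t)-\mathbf R_0]/t$ makes an error of order $t^2$ rather than $t$.

In a translation-invariant fluid, the displacement is independent of the launch point at every $t$, provided the same pulse is translated to each point. Finite imaging times then produce no false signal.

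### Phase Separation

In an inhomogeneous sample, $D(\mathbf r)$ should be examined at separations smaller than the domains. Suppose that $\rho\le\rho_{\max}$ and $|\mathbf u|\le u_{\max}$. Suppose also that $|\mathbf u(\mathbf R+\mathbf r)-\mathbf u(\mathbf R)|\le\delta$ except on a fraction $\eta$ of the area. Equation (9) then gives

$$
D(\mathbf r)\le(\rho_{\max}/\bar\rho)^2\left(\tfrac12\delta^2+2\eta\,u_{\max}^2\right).
$$

Consider fluid and insulating domains of size $L$, with interfaces of fixed width and a flow that varies only on the scale $L$ within each domain. At fixed $\mathbf r$, both $\delta$ and $\eta$ are $O(1/L)$, so $D(\mathbf r)\to0$ as $L\to\infty$. Such a mixture can have density Bragg peaks and a nonzero global superfluid fraction, yet it gives no signal.
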